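# A direct proof of the Burness–Shalev base size theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burness and Shalev proved that a finite primitive permutation group whose point stabilizers have no section $A_d$ has a base of size $O(d)$. We give a direct proof that quotes no theorem on base sizes and uses neither the O'Nan–Scott theorem nor lists of maximal subgroups. It applies to every permutation group with a transitive minimal normal subgroup.

## 1. Introduction

For $d\ge5$, let $\Gamma_d$ be the class of finite groups with no section isomorphic to $A_d$. A *base* for a permutation group $G$ is a set of points with trivial pointwise stabilizer, and $b(G)$ is the least size of a base.

**Theorem 1.** *There is an absolute constant $c$ such that $b(G)\le cd$ for every finite permutation group $G$ that has a transitive minimal normal subgroup and point stabilizers in $\Gamma_d$. In particular, this holds for every finite primitive group with point stabilizers in $\Gamma_d$.*

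The natural action of $S_d$ shows that linear growth is best possible.

### Previous results

For primitive groups $G\in\Gamma_d$, Babai, Cameron and Pálfy [BCP] bounded $|G|$ by a polynomial in the degree. Gluck, Seress and Shalev [GSS] proved $b(G)=O(d^2)$, and Liebeck and Shalev [LSh] improved this to $O(d)$. Burness [Bu] proved $b(G)\le5$ for primitive groups with soluble stabilizers.

The primitive case of Theorem 1 is the main theorem of Burness and Shalev [BS, Theorem 1]. Their proof, the only one I know of, runs through the O'Nan–Scott types. It quotes:

- the linear bound of [LSh], which supplies the entire affine and diagonal cases;
- the solution of Cameron's base size conjecture, completed in [BLS];
- separate base size theorems for actions on subsets, partitions and subspaces;
- results from the solution of Pyber's conjecture [DHM, HLM];
- bounds on orders and distinguishing numbers of permutation groups.

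### What is new

We use none of these results. In particular, the linear bound of [LSh] is reproved here. The main simplification is to treat *arbitrary* subgroups of alternating and classical groups. After intersecting a few conjugates, a commutator argument and a count replace the analysis of individual actions. Outer automorphisms are handled by a one-line lemma. The extension beyond primitive groups comes at no extra cost. We do not optimize constants.

### Results used

We use the classification of finite simple groups and the following two facts.

**(G)** Every finite simple group is generated by two elements [St, AG].

**(F)** There is an absolute $\varepsilon>0$ such that, in any nontrivial transitive action of a simple group of Lie type over $\mathbb F_q$, a nonidentity element fixes a proportion at most $q^{-\varepsilon}$ of the points.

Fact (F) is a weak form of the Liebeck–Saxl bound $4/(3q)$ [LSa, Theorem 1], which holds apart from $\mathrm{PSL}_2(q)$ and finitely many other groups. For $\mathrm{PSL}_2(q)$, (F) follows from the character table: nontrivial irreducible characters have degree at least $(q-1)/2$ and character ratios $O(q^{-1/2})$. On its own, (F) gives only a base size bound quadratic in the Lie rank. We use it only for groups of bounded rank and for elements with an eigenspace of bounded codimension.

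Everything else used is textbook material, such as the theorems of Clifford and Witt and the basic properties of the generalized Fitting subgroup.

Several ideas are borrowed. Random bases are used as in [LSh]. Colouring along block systems and the outline of Section 4 follow [GSS]. Proposition 6 uses Bochert's argument [Bo]. The commutator step in Proposition 8 resembles arguments for confined subgroups [LM], and the character sum there is a form of Lindsey's lemma. Larsen and Tiep [LT] multiply random conjugates to increase support, as we do in Proposition 9.

All groups are finite and act on the right. All implied constants are absolute, and "large" means larger than an absolute constant.

## 2. Three lemmas on permutation groups

Call a group $H$ *tame* if $H\in\Gamma_d$ and every primitive permutation group isomorphic to a section of $H$ has base size at most $2^d$. This notion only serves to carry an induction hypothesis. Sections of tame groups are tame. So are central extensions, because $A_d$ has trivial centre and a primitive group with nontrivial centre is regular.

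**Theorem 2.** *There is an absolute constant $c_0$ such that $b(G)\le c_0d$ whenever $G$ has a transitive minimal normal subgroup and tame point stabilizers.*

*Theorem 2 implies Theorem 1.* The classes $\Gamma_d$ increase with $d$, so we may assume that $d$ is large enough that $c_0d\le2^d$. Then every $H\in\Gamma_d$ is tame, by induction on $|H|$. Indeed, a nontrivial primitive section $P$ of $H$ has point stabilizers in $\Gamma_d$ of order less than $|H|$. These are tame, so $b(P)\le c_0d\le2^d$. ∎

The rest of the paper proves Theorem 2.

**Lemma 3.** *If $P\le\mathrm{Sym}(I)$ is tame, there are $d+1$ subsets of $I$ such that only the identity of $P$ stabilizes each of them.*

*Proof.* Put $D=2^{d+1}$. By taking binary digits, it suffices to find a colouring $I\to\mathbb Z/D$ that is *regular*, meaning that its stabilizer is trivial. Orbits can be coloured separately, so assume that $P$ is transitive and $|I|\ge2$. We show by induction on $|I|$ that there are $D$ regular colourings in distinct $P$-orbits.

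Suppose $P$ is primitive, and take a smallest base $i_1,\dots,i_b$. Then $b<|I|$ and $b\le D-2$. For $t\in\mathbb Z/D$, give $i_j$ the colour $t+j$ and all other points the colour $t$. These $D$ colourings are regular and use different sets of colours.

Otherwise take a nontrivial block system. By induction, one block has $D$ inequivalent regular colourings for the group induced on it. Label them by $\mathbb Z/D$ and transport them to the other blocks by elements of $P$. A colouring of the set of blocks now specifies a colouring of $I$, and this substitution preserves regularity and inequivalence. Apply induction to the action on the set of blocks. ∎

**Lemma 4.** *Let $G$ act on $\Omega$, let $B\subseteq\Omega$ be a base for $N\trianglelefteq G$, and let $y\in N$. Any $g\in G$ fixing $B\cup By$ pointwise centralizes $y$.*

*Proof.* The elements $g^{-1}yg$ and $y$ of $N$ agree on $B$. ∎

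For $R\le T$, let $b(T,R)$ be the least number of conjugates of $R$ whose intersection is the core of $R$ in $T$.

**Lemma 5.** *Let $G$ act on $\Omega$, and suppose $G_\alpha$ is tame for some $\alpha\in\Omega$. Let $N=T_1\times\dots\times T_k\trianglelefteq G$, with each $T_i$ nonabelian simple. Suppose that each projection $R_i$ of $N_\alpha$ to $T_i$ is proper, and that $b(T_i,R_i)\le b$. Then there is a set of at most $3b+d+2$ points whose pointwise stabilizer centralizes $N$.*

*Proof.* For $x=(x_i)\in N$, the set $\{i:x_i\notin R_i\}$ depends only on the point $\alpha x$. This defines a $G_\alpha$-equivariant map from $\alpha N$ onto the set of all subsets of $\{1,\dots,k\}$. By Lemma 3, the stabilizer of $\alpha$ and $d+1$ further points normalizes every $T_i$.

Since $N_{\alpha x}\le\prod_i R_i^{x_i}$, the group $N$ has a base $B$ of size at most $b$. By (G), choose $y,z\in N$ with $\langle y_i,z_i\rangle=T_i$ for all $i$. Now fix $B\cup By\cup Bz$ as well. By Lemma 4, the resulting stabilizer centralizes $y$ and $z$. It normalizes each $T_i$, so it centralizes each $y_i$ and $z_i$. ∎

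## 3. Simple groups

For $R\le S$ and $x\in S$, put
$$f_R(x)=\frac{|x^S\cap R|}{|x^S|}.$$
This is the proportion of cosets of $R$ fixed by $x$, and also the probability that $x$ lies in a random conjugate of $R$. Choosing $b$ conjugates independently shows that
$$\sum_{x\notin\operatorname{core}(R)}f_R(x)^b<1\quad\Longrightarrow\quad b(S,R)\le b. \tag{1}$$
Also, if $K$ is an intersection of $j$ conjugates of $R$, then $b(S,R)\le j\,b(S,K)$.

A simple group $T$ of Lie type and bounded rank has order $q^{O(1)}$. So (F) and (1) give $b(T,R)=O(1)$ for all $R<T$. The same bound is trivial for any finite list of groups. By the classification, only alternating groups of large degree and classical groups of large dimension remain.

### Alternating groups

**Proposition 6.** *If $R<A_m$ and $R\in\Gamma_d$, then $b(A_m,R)=O(d)$.*

*Proof.* We may assume that $m$ is large.

*Step 1: removing 3-cycles.* The subgroup generated by the 3-cycles in $R$ is the direct product of the alternating groups on its orbits. These orbits therefore have size less than $\min(d,m)$. Place the points on a circle so that the orbits are arcs, and rotate this partition through $0,1,\dots,d-1$ places. Any two points are separated by one of the resulting partitions. Each of these is an $A_m$-image of the original partition, since the original is preserved by some transposition. Hence some intersection $K_0$ of $d$ conjugates of $R$ contains no 3-cycle.

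*Step 2: Bochert's argument.* Let $\Lambda$ be a largest set with $K_0\cap\mathrm{Sym}(\Lambda)=1$. Suppose $|\Lambda|<m/2$. Then some $1\ne y\in K_0$ is supported outside $\Lambda$. Choose a point $i$ moved by $y$. Some $1\ne z\in K_0$ is supported in $\Lambda\cup\{i\}$, and it must move $i$. The two supports meet in exactly one point, so $[y,z]$ is a 3-cycle, a contradiction. Thus $|\Lambda|\ge m/2$.

Split the points into five parts, as equal as possible. Each of the ten unions $\Sigma$ of two parts lies in an $A_m$-image of $\Lambda$. So some intersection $K$ of ten conjugates of $K_0$ satisfies $K\cap\mathrm{Sym}(\Sigma)=1$ for all ten sets $\Sigma$.

*Step 3: counting.* Let $1\ne y\in K$ move $s$ points. One of the ten sets $\Sigma$ contains both $i$ and $iy$ for at least $s/10$ moved points $i$. Then $\Delta=\Sigma\cap\Sigma y$ contains $j\ge s/10$ moved points, as well as all fixed points of $y$ in $\Sigma$. Hence
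$$|\Delta|\ge\max(s/10,\ |\Sigma|-s)\ge|\Sigma|/11\ge m/30.$$

An element of $\mathrm{Sym}(\Delta)$ that centralizes $y$ fixes pointwise each cycle of $y$ not contained in $\Delta$. It is therefore determined by its action on the $|\Delta|-j$ fixed points of $y$ in $\Delta$ and by the image of one point from each of at most $j/2$ cycles. Thus
$$|y^{\mathrm{Sym}(\Delta)}|\ge\frac{|\Delta|!}{(|\Delta|-j)!\,m^{j/2}}\ge\left(\frac{|\Delta|}{e\sqrt m}\right)^j\ge m^{j/3}\ge m^{s/30}.$$

All these conjugates agree with $y$ outside $\Sigma$, because $i\notin\Sigma$ implies $i,iy\notin\Delta$. Distinct elements of $K$ never agree outside $\Sigma$. So, for each $\Sigma$, the sets of conjugates obtained from different elements $y$ are disjoint.

For any $x\in A_m$ moving $s>0$ points, it follows that $|K\cap x^{S_m}|\le10m^{-s/30}|x^{S_m}|$. Hence $f_K(x)\le20m^{-s/30}$. At most $m^s$ permutations move exactly $s$ points, so (1) gives $b(A_m,K)\le60$ for large $m$. ∎

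### Classical groups

Let $S$ be $\mathrm{SL}(V)$, $\mathrm{SU}(V)$, $\mathrm{Sp}(V)$ or $\Omega(V)$, where $V=\mathbb F_q^n$, the dimension $n$ is large, and any form involved is nondegenerate. Thus $q$ is a square in the unitary case. Let $Z$ be the group of scalars in $S$. We replace subgroups of the simple group $S/Z$ by their preimages in $S$. Put
$$s(x)=\min_{\lambda\in\mathbb F_q}\operatorname{rank}(x-\lambda).$$
The group $S$ acts on $V^*$ as a classical group of the same type, with the same function $s$.

At most $q^{1+2ns}\le|V|^{3s}$ elements have $s(x)=s\ge1$. So for $Z\le R<S$ and a positive integer $D$, (1) gives
$$f_R(x)\le|V|^{-s(x)/D}\ \text{ for all }x\in S\quad\Longrightarrow\quad b(S,R)\le4D. \tag{2}$$

**Lemma 7.**

*(a) Let $v_1,\dots,v_j,w_1,\dots,w_k$ be linearly independent, with $j+k\le n/4$. The orbit of $(w_1,\dots,w_k)$ under the pointwise stabilizer of the $v_i$ in $S$ has size at least $q^{k(n-j-k-5)}$.*

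*(b) For $x\in S$, the proportion of $v\in V^k$ for which the $2k$-tuple $(v,vx)$ is linearly dependent is less than $q^{2k-s(x)}$.*

*(c) If $s(x)\ge8$, then $|x^S|\ge|V|^{s(x)/32}$.*

*Proof.* (a) Fixing the $w_i$ in turn, it suffices to prove the bound $q^{n-j-5}$ for a single vector $w$. The index of $S$ in the full isometry group, or in $\mathrm{GL}(V)$ in the linear case, is at most $q^2$. So it suffices to prove the bound $q^{n-j-3}$ for that larger group. This is clear for $\mathrm{GL}(V)$.

Otherwise put $W=\langle v_1,\dots,v_j\rangle$. By Witt's theorem, the orbit contains every vector of $(w+W^\perp)\setminus W$ with the same norm as $w$. Here the norm of $v$ is $Q(v)$ in the orthogonal case and $(v,v)$ otherwise. The space $W^\perp$ contains a nondegenerate subspace of dimension at least $n/2$, so it contains a singular vector $u$ not orthogonal to $W^\perp$. At least half of the $q^{n-j-1}$ lines $v+\mathbb F_qu$ in $w+W^\perp$ have $(v,u)\ne0$, and every norm occurs on each such line. This gives at least $q^{n-j-2}-q^j\ge q^{n-j-3}$ vectors.

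(b) Dependence means that, for some $i$ and some $(\mu,\lambda)\ne(0,0)$, the vector $v_i(\mu x+\lambda)$ lies in the span of the $2i-2$ vectors $v_h,v_hx$ with $h<i$. Up to scalars there are $q+1$ choices of $(\mu,\lambda)$, and each map $\mu x+\lambda$ has rank at least $s(x)$. So the proportion is at most
$$(q+1)\sum_{i=1}^kq^{2i-2-s(x)}<q^{2k-s(x)}.$$

(c) Put $k=\lfloor s(x)/8\rfloor\ge s(x)/16$. By (b), some $(v,vx)$ with $v\in V^k$ is independent. If $g$ fixes $v$, then $vx^g=(vx)g$. So (a) gives $|x^S|\ge q^{k(n-2k-5)}\ge|V|^{k/2}$. ∎

**Proposition 8.** *If $Z\le R<S$, then $b(S,R)=O(n)$.*

*Proof.* Let $L\cong A_5$ be a subgroup of $S$ that permutes five basis vectors in the linear case, or five mutually orthogonal hyperbolic pairs otherwise, and fixes a complement pointwise. The conjugates of $L$ generate $S$, so we may choose $L\not\le R$. Put
$$K=\bigcap_{t\in L}R^t.$$
Then $L$ normalizes $K$, and $K\cap L=1$ because $L$ is simple. It suffices to show that $b(S,K)=O(n)$.

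*Step 1: a forbidden configuration.* Let $U=[V,L]$ and $W=C_V(L)$. Both $k=\dim U$ and $l=\operatorname{codim}W$ are at most 10. We claim that $Ux\not\le W$ for every $x\in K$.

Otherwise $L$ acts trivially on $Ux$, while $L^x$ preserves $Ux$ and acts trivially on $V/Ux$. Then $[L,L^x]$ acts trivially on both $Ux$ and $V/Ux$, so it is abelian. But $L$ and $L^x$ both map onto $KL/K\cong A_5$, and hence so does $[L,L^x]$. This contradiction proves the claim.

*Step 2: a small orbit.* Let $a\in V^k$ be a basis of $U$, and let $\phi\in(V^*)^l$ be a basis of the annihilator of $W$. Let $X=aK$ and $Y=\phi K$ be their orbits. By Step 1, the matrix $(\psi_j(v_i))$ is nonzero for all $v\in X$ and $\psi\in Y$.

Fix a nontrivial additive character $\chi$ of $\mathbb F_q$. For a $k\times l$ matrix $M$ over $\mathbb F_q$, put
$$\sigma_M=\sum_{v\in X}\sum_{\psi\in Y}\chi\Big(\sum_{i,j}M_{ij}\psi_j(v_i)\Big).$$
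Then $\sum_M\sigma_M=0$ and $\sigma_0=|X||Y|$. For $M\ne0$, apply Cauchy–Schwarz to the sum over $v$ and then extend that sum to all of $V^k$. This gives
$$|\sigma_M|^2\le|X|\,|V|^k\,\#\{(\psi,\psi')\in Y^2:M\psi=M\psi'\}\le|X||Y||V|^{k+l-1}.$$
Therefore $|X||Y|\le q^{2kl}|V|^{k+l-1}$. Interchanging $(V,a)$ and $(V^*,\phi)$ if necessary, we may assume that
$$|X|\le q^{100}|V|^{k-1/2}.$$

*Step 3: fixed point ratios.* Let $x\in S\setminus Z$, and let $y=g^{-1}xg$ with $g\in S$ uniformly random. The tuple $(a,ay)$ is dependent exactly when $(ag^{-1},ag^{-1}x)$ is. Lemma 7(a) gives $|aS|\ge q^{-O(1)}|V|^k$, so by Lemma 7(b) this event has probability at most $q^{O(1)-s(x)}$.

The distribution of $ay$ is invariant under the stabilizer of $a$. So by Lemma 7(a), any given $a'$ with $(a,a')$ independent equals $ay$ with probability at most $q^{O(1)}|V|^{-k}$. Since $y\in K$ implies $ay\in X$, we obtain
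$$f_K(x)\le q^{O(1)}\big(q^{-s(x)}+q^{-n/2}\big)\le q^{c_1-s(x)/2}$$
for an absolute constant $c_1$.

If $s(x)\ge4c_1$, this is at most $q^{-s(x)/4}$. If $s(x)<4c_1$, use the bound $f_K(x)\le q^{-\varepsilon/2}$ from (F). In both cases $f_K(x)\le q^{-\delta s(x)}$ for an absolute $\delta>0$. So (2) applies with $D=\lceil n/\delta\rceil$. ∎

**Proposition 9.** *If $Z\le R<S$ and $|R|\le|V|^D$ for a positive integer $D$, then $b(S,R)=O(D)$.*

*Proof.* By Proposition 8 we may assume $n\ge512D$. Let $x\in S\setminus Z$ and $s=s(x)$. If $s\ge64D$, then Lemma 7(c) gives
$$f_R(x)\le|R|/|x^S|\le|V|^{-s/64}. \tag{3}$$

Suppose $s<64D$, and put $k=\lceil64D/s\rceil$. Then $64D\le ks<128D\le n/4$. Choose $\lambda$, necessarily nonzero, with $\operatorname{rank}(x-\lambda)=s$. Let $x_1,\dots,x_k$ be independent random conjugates of $x$, and put $z=x_1\cdots x_k$.

Every $S$-orbit of nonzero vectors has size at least $q^{n-6}$, by Lemma 7(a). So the image of $x_i-\lambda$ meets the sum of the preceding images nontrivially with probability at most $q^{is+6-n}$. The same holds in $V^*$ for the annihilators of the kernels. Thus, with probability at least $1-4q^{ks+6-n}$, the sum of the images is direct and $\bigcap_i\ker(x_i-\lambda)$ has codimension $ks$.

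In that event, consider the identity
$$z-\lambda^k=\sum_{i=1}^k\lambda^{k-i}x_1\cdots x_{i-1}(x_i-\lambda).$$
A vector killed by the left side is killed by every summand, and hence successively by each $x_i-\lambda$. So $\ker(z-\lambda^k)=\bigcap_i\ker(x_i-\lambda)$. As $ks\le n/4$, this is the largest eigenspace of $z$. Thus $s(z)=ks\ge64D$, and (3) gives $f_R(z)\le|V|^{-1}$.

The distribution of $z$ is invariant under conjugation, so
$$f_R(x)^k\le\Pr(z\in R)=\mathbb E f_R(z)\le|V|^{-1}+4q^{6-3n/4}\le|V|^{-1/2}.$$
Hence $f_R(x)\le|V|^{-s/(256D)}$. By (3), this also holds when $s\ge64D$. Apply (2). ∎

**Corollary 10.** *If $T\in\Gamma_d$ is nonabelian simple and $R<T$, then $b(T,R)=O(d)$.*

*Proof.* A classical group of large dimension $n$ has a section $A_{\lfloor n/2\rfloor-1}$, obtained by permuting basis vectors or hyperbolic pairs. So $n=O(d)$, and Proposition 8 applies. The other simple groups are covered by Proposition 6 and the start of this section. ∎

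## 4. Linear groups

**Proposition 11.** *Let $V$ be a finite vector space over $\mathbb F_p$. A tame irreducible group $H\le\mathrm{GL}(V)$ has a base of $O(d)$ vectors.*

*Proof.* Take a decomposition $V=V_1\oplus\dots\oplus V_k$ into nonzero subspaces permuted by $H$, with $k$ maximal. By Lemma 3, there are $d+1$ vectors, with suitably chosen sets of nonzero coordinates, whose common stabilizer preserves every $V_i$. Suppose that the group induced on each $V_i$ by its stabilizer has a base $v_{i1},\dots,v_{ib}$. Then adding the $b$ vectors $\sum_iv_{ij}$ gives a base for $H$. These induced groups are tame, irreducible and primitive as linear groups. So we may assume that $H$ is primitive.

By Clifford's theorem, every normal subgroup of $H$ now acts homogeneously, and hence faithfully on each of its irreducible submodules. Let $A$ be a maximal abelian normal subgroup. It spans a field $F\subseteq\mathrm{End}(V)$. So $A$ is cyclic, and any nonzero vector is a base for $A$. By Lemma 4, there are two vectors whose common stabilizer lies in $C=C_H(A)$ and meets $A$ trivially.

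Let $P$ be the Fitting subgroup of $C$, and let $E$ be the product of the components of $C$. By maximality of $A$, every abelian characteristic subgroup of $P$ lies in $A$. Hence $Z(P)=A$. Also $P'\le A$: if $P$ had class $t\ge3$, then $\gamma_{t-1}(P)$ would be abelian, characteristic and noncentral.

The generalized Fitting subgroup $PE$ satisfies $C_C(PE)=Z(P)=A$. So it suffices to find $O(d)$ vectors whose common stabilizer in $C$ centralizes both $P$ and $E$.

*Centralizing $P$.* Let $U\le V$ be an irreducible $P$-submodule, put $m=\dim_FU$, and fix $0\ne u\in U$. For $h\in C_u$ and $x\in P$ we have $(ux)h=ux^h$. So $h$ preserves $U$, and it acts trivially on $U$ exactly when it centralizes $P$. Let $J$ be the group induced by $C_u$ on $U$. Then $J$ embeds in the group of automorphisms of $P$ that fix $A$ pointwise.

Coset representatives $x$ of $A$ in $P$ are common eigenvectors for the conjugation action of $P$ on $\mathrm{End}_F(U)$, with distinct characters $y\mapsto[x,y]$. They are therefore linearly independent, so $r=|P:A|\le m^2$. In particular, $P$ is generated by $A$ and at most $2\log_2m$ further elements.

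An automorphism fixing $A$ pointwise sends each $x\in P$ to an element with the same $r$th power. There are at most $r^2\le m^4$ such elements, since $A$ is cyclic and central. Thus
$$|J|\le m^{8\log_2m}=2^{O(m)}.$$

If $1\ne h\in J$, then some $[h,x]$ or $[[h,x],y]$, with $x,y\in P$, is a nonidentity element of $A$. This element fixes no nonzero vector. Since $\operatorname{rank}([g,x]-1)\le2\operatorname{rank}(g-1)$ for all invertible linear maps $g,x$, the map $h-1$ has $F$-rank at least $m/4$ on $U$. So $h$ fixes a proportion at most $2^{-m/4}$ of $U$. By the union bound, $O(1)$ vectors form a base for $J$. The stabilizer in $C$ of these vectors and $u$ centralizes $P$.

*Centralizing $E$.* We may assume $E\ne1$. Let $L_1,\dots,L_t$ be its components, and now let $U\le V$ be an irreducible $E$-submodule. Over the finite field $\mathrm{End}_E(U)$, we have $U=U_1\otimes\dots\otimes U_t$, where $U_i$ is an absolutely irreducible $L_i$-module of dimension at least 2. The centre $Z(E)$ acts by scalars.

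Let $H/Z(E)$ act on the set of $Z(E)$-orbits in $V$, and let $\alpha$ be the orbit of a nonzero pure tensor $u_1\otimes\dots\otimes u_t$. Consider the stabilizer of $\alpha$ in $E/Z(E)=\prod_iL_i/Z(L_i)$. Its $i$th projection fixes the line $\langle u_i\rangle$, so it is proper.

Lemma 5 and Corollary 10 now give $O(d)$ orbits whose common stabilizer centralizes $E/Z(E)$. Choose a vector in each orbit. An element of $H$ fixing these vectors centralizes $E/Z(E)$, and hence centralizes the perfect group $E$. ∎

## 5. Proof of Theorem 2

We first extend Corollary 10 to simple groups that need not lie in $\Gamma_d$.

**Proposition 12.** *If $T$ is nonabelian simple and $R<T$ is tame, then $b(T,R)=O(d)$.*

*Proof.* By Section 3, we may assume that $T=S/Z$ is classical of large dimension, in characteristic $p$. Replace $R$ by its preimage in $S$, which is also tame. Let $V_i$ be the composition factors of $V$ as an $\mathbb F_pR$-module, and let $Q$ be the kernel of the action on their direct sum. Then $Q$ is a $p$-group, and Proposition 11 gives
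$$|R/Q|\le\prod_i|V_i|^{O(d)}=|V|^{O(d)}.$$
Opposite Sylow $p$-subgroups of $S$ intersect trivially, so $Q\cap Q^g=1$ for some $g\in S$. Then $R\cap R^g$ embeds in $R/Q\times R^g/Q^g$, and so has order at most $|V|^{O(d)}$. Apply Proposition 9 to $R\cap R^g$. ∎

*Proof of Theorem 2.* Let $N$ be a transitive minimal normal subgroup of $G$, and let $H=G_\alpha$ be tame. Transitivity gives $G=HN$ and $C_H(N)=1$.

If $N$ is abelian, then it is elementary abelian and regular. The action of $H$ on points is its faithful irreducible action on $N$, and Proposition 11 applies.

Otherwise $N=T_1\times\dots\times T_k$, where $H$ permutes the nonabelian simple groups $T_i$ transitively. Let $R_i$ be the projection of $N_\alpha$ to $T_i$. These groups are tame, and either all are proper or none is. If all are proper, Lemma 5 and Proposition 12 give $O(d)$ points whose common stabilizer centralizes $N$. Together with $\alpha$, they form a base.

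Suppose none is proper. As a subdirect product of nonabelian simple groups, $N_\alpha$ is a direct product of full diagonal subgroups, one for each part of a partition of $\{1,\dots,k\}$. No part is a singleton, since otherwise $H$ would contain one $T_i$ and hence all of $N$.

Let $I$ consist of one index from each part. Choose $y,z\in\prod_{i\in I}T_i$ with $\langle y_i,z_i\rangle=T_i$ for all $i\in I$. We claim that $B=\{\alpha,\alpha y,\alpha z\}$ is a base for $N$. If $x\in N$ fixes $B$ pointwise, then $x$, $yxy^{-1}$ and $zxz^{-1}$ lie in $N_\alpha$. They agree outside $I$, so they are equal. Hence $x_i=1$ for all $i\in I$, which forces $x=1$.

Finally, choose $d+3$ elements of $N$. Let the supports of the first $d+1$ be the subsets given by Lemma 3 for the action of $H$ on the factors. Choose the last two so that their coordinates generate every $T_i$. An element of $H$ centralizing all these elements normalizes every $T_i$, hence centralizes $N$, and so is trivial. By Lemma 4, the set $B$ and its translates by these elements form a base for $G$, of size at most $3(d+4)$. ∎

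This proves Theorem 2, and therefore Theorem 1.
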